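\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Uq}[1]{U'_q(\mathfrak{so}_{#1})}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P_D}
\newcommand{\Qut}{\operatorname{Qut}(\Gamma)}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{\bf Tensor powers of 2-homogeneous bipartite distance-regular graphs and the quantum groups $\Uq{m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
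\maketitle

\begin{abstract}
Let $\Gamma$ be a 2-homogeneous bipartite distance-regular graph with diameter $D\ge3$ and standard module $V$. For $\Gamma$ other than a hypercube or cycle, Terwilliger found an irreducible $\Uq6$-module inside $V^{\otimes3}$. For every $\Gamma$ and every $n$ we obtain an irreducible $\Uq{2n}$-module $\Lambda_n\subseteq V^{\otimes n}$ with an explicit cyclic symmetry. We show that $\Lambda_n$ is the fixed space of the quantum automorphism group of $\Gamma$, and that $\Uq{2n}$ maps onto the centralizer of this quantum group on $V^{\otimes n}$. When $\Gamma$ is not a cycle, we decompose all of $V^{\otimes n}$ into irreducible modules, with a product formula for each multiplicity. We also solve Terwilliger's problem on the transition matrices between the two eigenbases of the $\Uq6$-module. Each entry is a single sum of products of four $q$-Racah polynomials.
\end{abstract}

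\section{Introduction}

The nonstandard quantum groups $\Uq m$ of Gavrilik and Klimyk \cite{GK} are deformations of the enveloping algebras of the orthogonal Lie algebras. For $q$ not a root of unity, their finite-dimensional irreducible modules are described in \cite{IK,Wrep}. Two of these algebras have been linked to distance-regular graphs. Let $\Gamma$ be a 2-homogeneous bipartite distance-regular graph with diameter $D\ge3$ and standard module $V$. The work of Curtin \cite{C1,C2} makes $V$ a $\Uq3$-module and gives its decomposition.
\medskip

\noindent The second link uses the $S_3$-symmetric method of \cite{S3}. For the hypercube, Martin and Terwilliger \cite{MT} obtained an irreducible $\mathfrak{so}_6$-module $\Lambda\subseteq V^{\otimes3}$ of dimension $\binom{D+3}{3}$. For $\Gamma$ neither a hypercube nor a cycle, Terwilliger \cite[Theorems~10.17, 10.19]{T} made the corresponding space $\Lambda$ an irreducible $\Uq6$-module. This module has two distinguished bases, and \cite[Problem~11.2]{T} asks for the transition matrices between them.
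\medskip

\noindent We extend the theorems of \cite{T} from the third tensor power to all tensor powers, and from one submodule to the whole space. We also solve the problem. Our results are as follows.
\begin{enumerate}
\item[(i)] For every $\Gamma$ and $n\ge2$ there is a cycle of $2n$ maps on $V^{\otimes n}$ that gives an irreducible $\Uq{2n}$-module $\Lambda_n$. An explicit map on $\Lambda_n$ rotates this cycle (Theorems \ref{thm:irr}, \ref{thm:cyc}).
\item[(ii)] If $\Gamma$ is not a cycle, we decompose $V^{\otimes n}$ under $\Uq{2n}$ and under $\Uq{2n+1}$, with all multiplicities in product form (Theorem \ref{thm:dec}). The module $\Lambda_n$ has highest weight $(D/2,\ldots,D/2)$ and dimension $\prod_{0\le a<b<n}(D+a+b)/(a+b)$.
\item[(iii)] The space $\Lambda_n$ is the fixed space of the quantum automorphism group of $\Gamma$, and the image of $\Uq{2n}$ is the full centralizer of that quantum group (Theorem \ref{thm:planar}).
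\item[(iv)] We give the transition matrices of \cite[Problem~11.2]{T} in closed form, for all $D\ge1$ and all $q$ that are not roots of unity (Theorem \ref{thm:trans}).
\end{enumerate}

\noindent Several earlier works are close to ours. For the hypercube, (ii) is an instance of skew Howe duality \cite{Howe}. Wenzl \cite{Wspin,Wdual} showed that $\Uq m$ describes the centralizers of tensor powers of quantum spinor representations; (ii) and (iii) are graph analogs of his duality, which we do not use. The evaluation of planar diagrams in triply regular schemes goes back to Jaeger \cite{Jaeger}; see also \cite{CM}. The resulting diagram categories were analyzed by Kuperberg \cite{Kup} for the Higman--Sims graph and by Gromada \cite{Gro} for Hadamard graphs. Our approach to (iv) is modeled on the harmonic analysis of the hypercube due to Dunkl \cite{Dunkl} and Schrijver \cite{Sch}. Other sums of products of $q$-Racah polynomials appear in \cite{CFGR}.
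\medskip

\noindent Sections 2 and 3 collect notation and known facts. Sections 4 and 5 introduce the $2n$ maps and the space $\Lambda_n$. Section 6 gives the decomposition, and Section 7 treats the quantum automorphism group. Sections 8 and 9 concern the transition matrices and can be read directly after Section 2. Section 10 has some comments and a problem.

\section{Preliminaries}

Vector spaces and algebras are over $\mathbb C$. For subspaces $Y,Z$ of an algebra, $YZ$ is the span of the products $yz$. Let $q\in\mathbb C$ be nonzero, with $q=1$ or $q^4\ne1$. Write $\beta=q^2+q^{-2}$ and $[Y,Z]_q=qYZ-q^{-1}ZY$. For $a\in\frac12\mathbb Z$ and $y\in\mathbb Z$ put
\[
[a]=\frac{q^{2a}-q^{-2a}}{q^2-q^{-2}},\qquad\qquad \{y\}=q^y+q^{-y},
\]
with $[a]=a$ if $q=1$. Expanding both sides gives
\begin{gather}
[a-b][a+b]=[a]^2-[b]^2,\qquad\quad [a]\{2b\}=[a+b]+[a-b], \label{eq:sq}\\
[a]\{2b-y\}+[b]\{2a+y\}=[a+b]\{y\}, \label{eq:add}\\
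q[a]-q^{-1}[a-1]=q^{2a-1},\qquad\quad q[a-1]-q^{-1}[a]=-q^{1-2a}. \label{eq:step}
\end{gather}
The product of the two equations in \eqref{eq:step} yields
\begin{equation}
[a]^2-\beta[a][a-1]+[a-1]^2=1. \label{eq:quad}
\end{equation}

\noindent Call $q$ \emph{admissible} if $q=1$ or $q$ is not a root of unity. In that case the scalars $[a]$ are mutually distinct and every $\{y\}$ is nonzero. Assume that $q$ is admissible until the end of this section. Put $[j]!=[1][2]\cdots[j]$ for integers $j\ge0$, and interpret $1/[j]!$ as $0$ for integers $j<0$.

\begin{definition}
For an integer $d\ge0$ define
\[
\kappa_d(\ell)=\frac{\{2\ell\}\,[d]!}{\{d\}\,[\frac d2-\ell]!\,[\frac d2+\ell]!},
\qquad\qquad
\kappa'_d(\ell)=\frac{[2\ell]\,[d]!}{[\frac{d+1}2-\ell]!\,[\frac{d+1}2+\ell]!},
\]
where $\ell\in\frac d2+\mathbb Z$ and $\ell\in\frac{d+1}2+\mathbb Z$, respectively. Define $\chi_d(x)=\sum_\ell\kappa_d(\ell)x^\ell$ and $Z_d=\sum_\ell\kappa_d(\ell)$.
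\end{definition}

\begin{lemma}\label{lem:chi}
For $d\ge0$ we have
\begin{enumerate}
\item[\rm(i)] $\chi_{d+2}(x)=(x+x^{-1}+\{2d\})\chi_d(x)$ and $Z_{d+2}=\{d\}^2Z_d\neq0$;
\item[\rm(ii)] $\kappa_d(\ell-\frac12)-\kappa_d(\ell+\frac12)=\kappa'_d(\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $d\ge1$ the $q$-binomial theorem gives
\[
\sum_{i=0}^d\frac{[d]!}{[i]!\,[d-i]!}\,q^{\pm(d-2i)}x^{d/2-i}
=q^{\pm d}x^{-d/2}(x+q^{\mp2d})\prod_{c=1}^{d-1}(x+q^{2d-4c}).
\]
Adding the two equations, we get $\chi_d(x)=x^{-d/2}(x+1)\prod_{c=1}^{d-1}(x+q^{2d-4c})$. Together with $\chi_0=1$ this implies (i).

\noindent(ii) Put the left side over a common denominator and use \eqref{eq:add} with $a=\ell+\frac{d+1}2$, $b=\ell-\frac{d+1}2$, $y=-d$.
\end{proof}

\section{2-Homogeneous bipartite distance-regular graphs}

Our terminology is that of \cite{BCN,T}. Let $\Gamma$ be a distance-regular graph with vertex set $X$, distance function $\partial$, and diameter $D\ge3$. Write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$. The standard module $V$ has $X$ as an orthonormal basis, and $\one=\sum_{x\in X}x$. The adjacency map $A$ generates an algebra with two bases: the distance maps $A_0,\ldots,A_D$ and the primitive idempotents $E_0,\ldots,E_D$. Here $E_0$ is the orthogonal projection onto $\mathbb C\one$. Let $\theta_i$ be the eigenvalue of $A$ on $E_iV$.

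Suppose that the ordering of the $E_i$ is $Q$-polynomial, and write $E_1=|X|^{-1}\sum_i\theta_i^*A_i$. For $z\in X$, let $E_i^*(z)$ be the orthogonal projection onto the span of $\Gamma_i(z)$, and put $A^*(z)=\sum_i\theta_i^*E_i^*(z)$. By \cite[Theorem~42]{C1}, a bipartite $\Gamma$ is 2-homogeneous exactly when it has a dual bipartite $Q$-polynomial ordering, and then all its $Q$-polynomial orderings are dual bipartite.

\begin{assumption}\label{ass}
Through the end of Section 7, $\Gamma$ is 2-homogeneous and bipartite, with a fixed $Q$-polynomial ordering. For a hypercube or cycle we use the ordering with $\theta_0>\cdots>\theta_D$, and put $q=1$ or $q=\exp(\pi\sqrt{-1}/(2D))$, respectively. Otherwise the ordering is arbitrary and $q$ is the scalar from \cite[Lemma~4.5]{T}, which is not a root of unity. In all cases put $\eta=\{D-2\}$.
\end{assumption}

\noindent Thus $q$ is admissible unless $\Gamma$ is a cycle.

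\begin{lemma}\label{lem:graph}
The graph $\Gamma$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $\theta_i=\theta_i^*=\eta[D/2-i]$ for $0\le i\le D$. These scalars are real and distinct.
\item[\rm(ii)] If $\Gamma$ is not a cycle, then $\dim E_iV=\kappa_D(D/2-i)$.
\item[\rm(iii)] $E_i^*(z)AE_j^*(z)=0$ and $E_iA^*(z)E_j=0$ unless $|i-j|=1$.
\item[\rm(iv)] $|\Gamma_1(x)\cap\Gamma_h(y)\cap\Gamma_i(z)|$ is determined by $h$, $i$, $\partial(x,y)$, $\partial(y,z)$, $\partial(z,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Lemma~3.2]{Tsub}, the products in (iii) vanish exactly when the intersection number $p^1_{i,j}$, respectively the Krein parameter $q^1_{i,j}$, is zero. So (iii) says that $\Gamma$ is bipartite and dual bipartite. For hypercubes and cycles, (i) and (ii) are standard \cite{BCN}, and (iv) holds because the automorphism group is transitive on the triples with given distances. For the other graphs, (i) and (ii) restate Curtin's formulas \cite[Lemmas~4.3, 4.5]{T}, and (iv) is \cite[Proposition~6.3]{T}.
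\end{proof}

\section{Some maps and relations}

Fix an integer $n\ge1$. The tensors $x_1\otimes\cdots\otimes x_n$ with all $x_c\in X$ form an orthonormal basis of $V^{\otimes n}$. For $Y\in{\rm End}(V)$, let $Y^{(c)}$ denote $Y$ acting on the $c$th factor.

\begin{definition}\label{def:G}
For $1\le c\le n$ define $G_{2c-1}=A^{(c)}$ and
\[
G_{2c}(x_1\otimes\cdots\otimes x_n)=\theta_{\partial(x_c,x_{c+1})}\,x_1\otimes\cdots\otimes x_n,
\]
where $x_{n+1}=x_1$. Subscripts of $G$ are read modulo $2n$, and two subscripts are \emph{adjacent} if they differ by $\pm1$. Put $B_a=\sqrt{-1}\,\eta^{-1}G_a$.
\end{definition}

\noindent Each $G_a$ is self-adjoint. Let $P_{a,i}$ be the orthogonal projection onto its $\theta_i$-eigenspace, so that $\sum_{i=0}^DP_{a,i}=I$. These projections span the algebra $M_a$ generated by $G_a$. For $1\le m\le2n$ let $\cA_m$ be the algebra generated by $G_1,\ldots,G_{m-1}$; in particular $\cA_1=\mathbb CI$. For $n=3$ the maps $G_1,\ldots,G_6$ are the maps $A^{(1)},A^{*(3)},A^{(2)},A^{*(1)},A^{(3)},A^{*(2)}$ of \cite{T}.

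\begin{lemma}\label{lem:rel}
Let $n\ge2$. If $a,b$ are not adjacent, then $B_a,B_b$ commute. If $a,b$ are adjacent, then $P_{a,i}B_bP_{a,j}=0$ unless $|i-j|=1$, and
\begin{equation}
B_a^2B_b-\beta B_aB_bB_a+B_bB_a^2=-B_b. \label{eq:serre}
\end{equation}
\end{lemma}
\begin{proof}
The first claim is clear from Definition \ref{def:G}. Let $a,b$ be adjacent, and let $2c-1$ be the odd one of the two. Fixing the vertices in all factors except the $c$th splits $V^{\otimes n}$ into copies of $V$. On each copy the two maps $G_a,G_b$ act as $A$ and $A^*(z)$ in some order, for some $z\in X$. So the second claim follows from Lemma \ref{lem:graph}(iii). To get \eqref{eq:serre}, multiply it by $P_{a,i}$ on the left and $P_{a,j}$ on the right, and use \eqref{eq:quad}.
\end{proof}

\noindent The next definition uses the Boltzmann weights of Nomura's spin models \cite{Nom}. For a single pair $A,A^*$, conjugation by such elements is studied in \cite{NT}.

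\begin{definition}
Put $\tau_i=(-\sqrt{-1})^iq^{i(i-D)}$ and $W_a=\sum_{i=0}^D\tau_iP_{a,i}$. This is an invertible element of $M_a$.
\end{definition}

\begin{lemma}\label{lem:W}
Let $n\ge2$ and let $a,b$ be adjacent. Then
\[
W_aB_bW_a^{-1}=[B_a,B_b]_q=W_b^{-1}B_aW_b.
\]
In particular, $W_bW_aG_b=G_aW_bW_a$.
\end{lemma}
\begin{proof}
Let $\vartheta_i=\sqrt{-1}\,[D/2-i]$. By \eqref{eq:step},
\[
q\vartheta_i-q^{-1}\vartheta_{i+1}=\sqrt{-1}\,q^{D-2i-1}=\frac{\tau_i}{\tau_{i+1}},\qquad
q\vartheta_{i+1}-q^{-1}\vartheta_i=-\sqrt{-1}\,q^{2i+1-D}=\frac{\tau_{i+1}}{\tau_i}.
\]
So $q\vartheta_i-q^{-1}\vartheta_j=\tau_i/\tau_j$ whenever $|i-j|=1$. By Lemma \ref{lem:rel}, the first equation now holds between $P_{a,i}$ and $P_{a,j}$ for all $i,j$. Likewise the second holds between $P_{b,j}$ and $P_{b,i}$.
\end{proof}

\begin{lemma}\label{lem:YB}
Let $n\ge2$ and let $a,b$ be adjacent. Then $M_aM_bM_a=M_bM_aM_b$.
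\end{lemma}
\begin{proof}
We may assume that $a=2c-1$. The space $S=M_bM_aM_b$ is spanned by the maps $P_{b,i}A_h^{(c)}P_{b,j}$. Split $V^{\otimes n}$ as in the proof of Lemma \ref{lem:rel}. Then $S$ consists of the maps that preserve each copy of $V$, and whose $(x,y)$-entry on a copy with base vertex $z$ is a function of the three distances among $x,y,z$. For $G_aP_{b,i}A_h^{(c)}P_{b,j}$ this entry is $|\Gamma_1(x)\cap\Gamma_h(y)\cap\Gamma_i(z)|$ if $\partial(y,z)=j$, and $0$ otherwise. So $G_aS\subseteq S$ by Lemma \ref{lem:graph}(iv). Also $G_bS\subseteq S$ and $I\in S$. Hence $S$ is the algebra generated by $G_a,G_b$. By Lemma \ref{lem:W}, conjugation by $W_aW_bW_a$ interchanges $G_a$ and $G_b$. Therefore $S=M_aM_bM_a$ as well.
\end{proof}

\noindent The following induction is familiar from braid algebras; compare \cite{BW}.

\begin{proposition}\label{prop:fact}
For $1\le m\le2n-1$ we have $\cA_{m+1}=\cA_mM_m\cA_m$.
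\end{proposition}
\begin{proof}
The case $m=1$ is clear. For $m\ge2$ it suffices to show that $\cA_mM_m\cA_m$ is closed under left multiplication by $M_m$. Since $M_m$ commutes with $\cA_{m-1}$, induction and Lemma \ref{lem:YB} give
\[
M_m\cA_mM_m\cA_m=\cA_{m-1}M_mM_{m-1}M_m\cA_m=\cA_{m-1}M_{m-1}M_mM_{m-1}\cA_m\subseteq\cA_mM_m\cA_m.\qedhere
\]
\end{proof}

\section{The subspace $\Lambda_n$}

\begin{definition}
For $n\ge1$ let $\Lambda_n=\cA_{2n}\one^{\otimes n}$, and let $\Lambda_0=\mathbb C$.
\end{definition}

\noindent The argument for the next result follows the treatment of the fundamental module in \cite{S3}.

\begin{theorem}\label{thm:irr}
For $n\ge1$ the $\cA_{2n}$-module $\Lambda_n$ is irreducible.
\end{theorem}
\begin{proof}
Let $U\subseteq\Lambda_n$ be a submodule. The $G_a$ are self-adjoint, so the orthogonal complement $U'$ of $U$ in $\Lambda_n$ is a submodule. The algebra $\cA_{2n}$ contains the projection $E_0^{(1)}\cdots E_0^{(n)}$ onto $\mathbb C\one^{\otimes n}$. This projection is nonzero on one of $U,U'$. That submodule contains $\one^{\otimes n}$, so it equals $\Lambda_n$.
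\end{proof}

\noindent The map $G_{2n}$ was not used to define $\Lambda_n$. To determine its action we need the following vectors. For $n\ge2$ and $0\le i\le D$ put
\[
w_i=\one^{\otimes(n-2)}\otimes\sum_{x\in X}E_ix\otimes x=\one^{\otimes(n-2)}\otimes\sum_{x\in X}x\otimes E_ix.
\]

\begin{lemma}\label{lem:layers}
For $n\ge1$ we have $\Lambda_n=\cA_{2n-1}\one^{\otimes n}$. For $n\ge2$ we have $E_i^{(n)}\Lambda_n=\cA_{2n-2}w_i$. In particular, $E_0^{(n)}\Lambda_n=\Lambda_{n-1}\otimes\one$.
\end{lemma}
\begin{proof}
The case $n=1$ is clear, so let $n\ge2$. By induction,
\[
\cA_{2n-2}\one^{\otimes n}=\Lambda_{n-1}\otimes\one=\cA_{2n-3}\one^{\otimes n}.
\]
The algebra $\cA_{2n-3}$ commutes with $M_{2n-2}$. The space $M_{2n-2}\one^{\otimes n}$ is spanned by the vectors $\one^{\otimes(n-2)}\otimes\sum_xA_ix\otimes x$, hence by the $w_i$. So Proposition \ref{prop:fact} gives
\[
\cA_{2n-1}\one^{\otimes n}=\cA_{2n-2}M_{2n-2}\cA_{2n-3}\one^{\otimes n}=\cA_{2n-2}M_{2n-2}\one^{\otimes n}=\sum_{i=0}^D\cA_{2n-2}w_i.
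\]
The map $G_{2n-1}$ commutes with $\cA_{2n-2}$, so it acts on the $i$th summand as $\theta_i$. Thus the sum is $\cA_{2n}$-invariant and equals $\Lambda_n$. The other claims follow, since $w_0=|X|^{-1}\one^{\otimes n}$.
\end{proof}

\begin{theorem}\label{thm:cyc}
Let $n\ge2$ and $K=W_1W_2\cdots W_{2n-1}$. Then $\Lambda_n$ is invariant under $K^{\pm1}$ and $G_{2n}$. On $\Lambda_n$ we have
\begin{gather}
KG_aK^{-1}=G_{a+1}\qquad\quad(a\in\mathbb Z/2n\mathbb Z), \label{eq:rot}\\
B_{2n}=[B_1,[B_2,\ldots,[B_{2n-2},B_{2n-1}]_q\cdots]_q]_q. \label{eq:nest}
\end{gather}
\end{theorem}
\begin{proof}
We have $K^{\pm1}\in\cA_{2n}$. For $1\le a\le2n-2$, Lemma \ref{lem:W} gives $W_aW_{a+1}G_a=G_{a+1}W_aW_{a+1}$. Since nonadjacent maps commute, \eqref{eq:rot} holds on all of $V^{\otimes n}$ for these $a$.

Next take $a=2n-1$. The vector $w_i$ has eigenvalue $\theta_0$ for $G_1,G_3,\ldots,G_{2n-5}$ and eigenvalue $\theta_i$ for $G_{2n-3}$. So $Kw_i$ has eigenvalue $\theta_0$ for $G_2,G_4,\ldots,G_{2n-4}$ and eigenvalue $\theta_i$ for $G_{2n-2}$. This means that $Kw_i$ is a combination of basis tensors with $x_1=\cdots=x_{n-1}$ and $\partial(x_{n-1},x_n)=i$. Hence $G_{2n}Kw_i=\theta_iKw_i$. Since $G_{2n}$ commutes with $G_2,\ldots,G_{2n-2}$, the map $K^{-1}G_{2n}K$ commutes with $\cA_{2n-2}$. So it acts as $\theta_i$ on $\cA_{2n-2}w_i$. By Lemma \ref{lem:layers} it agrees with $G_{2n-1}$ on $\Lambda_n$. This proves \eqref{eq:rot} for $a=2n-1$, and shows that $G_{2n}\Lambda_n\subseteq\Lambda_n$.

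Using $W_aG_{a+1}W_a^{-1}=W_{a+1}^{-1}G_aW_{a+1}$ and induction on $a$, we get
\[
(W_1\cdots W_{a-1})G_a(W_1\cdots W_{a-1})^{-1}=(W_2\cdots W_a)^{-1}G_1(W_2\cdots W_a)\qquad(1\le a\le2n-1).
\]
The last case reads $KG_{2n-1}K^{-1}=K^{-1}G_1K$. This gives \eqref{eq:rot} for $a=2n$.

Finally put $Y_{2n-1}=B_{2n-1}$ and $Y_a=[B_a,Y_{a+1}]_q$ for $1\le a\le 2n-2$. We claim that $W_aY_{a+1}W_a^{-1}=Y_a$. For $a=2n-2$ this is Lemma \ref{lem:W}. For smaller $a$ the map $B_a$ commutes with $Y_{a+2}$, so
\[
W_aY_{a+1}W_a^{-1}=[[B_a,B_{a+1}]_q,Y_{a+2}]_q=[B_a,[B_{a+1},Y_{a+2}]_q]_q=Y_a.
\]
Therefore $KB_{2n-1}K^{-1}=Y_1$, and \eqref{eq:nest} follows from \eqref{eq:rot}.
\end{proof}

\section{The nonstandard quantum group $\Uq m$}

\begin{definition}(See \cite{GK}.)
For $m\ge2$ the algebra $\Uq m$ has generators $B_1,\ldots,B_{m-1}$. The relations are \eqref{eq:serre} for $|a-b|=1$, and $B_aB_b=B_bB_a$ for $|a-b|\ge2$.
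\end{definition}

\noindent For $q=1$ this is the enveloping algebra of $\mathfrak{so}_m$; see \cite[Lemma~10.5]{T}. Fix a vertex $z$, and for $n\ge1$ put
\[
V_{2n}=V^{\otimes n},\qquad\qquad V_{2n+1}=V^{\otimes n}\otimes z\subseteq V^{\otimes(n+1)}.
\]
By Lemma \ref{lem:rel}, the maps $B_1,\ldots,B_{m-1}$ of Definition \ref{def:G} make $V_m$ a $\Uq m$-module. The image of $\Uq{2n}$ is $\cA_{2n}$, so $\Lambda_n$ is an irreducible $\Uq{2n}$-module.
\medskip

\noindent In the remainder of this section $\Gamma$ is not a cycle, and $n=\lfloor m/2\rfloor$. A vector has \emph{weight} $\mu\in(\frac12\mathbb Z)^n$ if $B_{2c-1}$ acts on it as $\sqrt{-1}\,[\mu_c]$ for $1\le c\le n$. If a module $U$ is the direct sum of its weight spaces $U_\mu$, its \emph{character} is $\sum_\mu(\dim U_\mu)x_1^{\mu_1}\cdots x_n^{\mu_n}$. An element $\lambda$ of $\mathbb Z^n\cup(\frac12+\mathbb Z)^n$ is \emph{dominant} if $\lambda_1\ge\cdots\ge\lambda_{n-1}\ge|\lambda_n|$, with $\lambda_n\ge0$ required for odd $m$.

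\begin{proposition}\label{prop:known}
{\rm(See \cite[Theorem~9.3]{IK} and \cite[Sections~4, 5]{Wrep}.)}
Let $q$ be admissible. For each dominant $\lambda$ there is an irreducible $\Uq m$-module $L(\lambda)$ that is the direct sum of its weight spaces, and has the character of the irreducible $\mathfrak{so}_m$-module with highest weight $\lambda$. If the eigenvalues of $B_1$ on a finite-dimensional irreducible module have the form $\sqrt{-1}\,[a]$ with $a\in\frac12\mathbb Z$, then that module is isomorphic to some $L(\lambda)$.
\end{proposition}

\noindent The $L(\lambda)$ are the modules of classical type. The parameter $q$ of \cite{IK,Wrep} is our $q^2$, and the generators of \cite{Wrep} are our $B_a/\sqrt{-1}$. The case $q=1$ is ordinary Lie theory, and the case $m=2$ is trivial.

\begin{definition}\label{def:mult}
Let $\Omega_m$ be the set of dominant $\lambda$ such that $\lambda_a\in D/2+\mathbb Z$ and $|\lambda_a|\le D/2$ for all $a$. For $\lambda\in\Omega_m$ put $\ell_a=\lambda_a+m/2-a$ and $N=(D+m)/2-1$, and define
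\[
\mult(\lambda)=\prod_{a=1}^n\frac{[D+2a-2]!\;f_a}{[N-\ell_a]!\,[N+\ell_a]!}\ \prod_{1\le a<b\le n}[\ell_a-\ell_b][\ell_a+\ell_b].
\]
Here $f_a=\{2\ell_a\}/\{D+2a-2\}$ for even $m$, and $f_a=[2\ell_a]$ for odd $m$.
\end{definition}

\begin{theorem}\label{thm:dec}
Assume that $\Gamma$ is not a cycle. For every $m\ge2$ there is an isomorphism of $\Uq m$-modules
\[
V_m\cong\bigoplus_{\lambda\in\Omega_m}L(\lambda)^{\oplus\mult(\lambda)}.
\]
Every $\lambda\in\Omega_m$ occurs with positive multiplicity.
\end{theorem}
\begin{proof}
Since the $G_a$ are self-adjoint, $V_m$ is a direct sum of irreducible modules. By Proposition \ref{prop:known} and Lemma \ref{lem:graph}(i), each summand is some $L(\lambda)$. Ignoring the factor $z$, the weight spaces of $V_m$ are the spaces $E_{i_1}V\otimes\cdots\otimes E_{i_n}V$. So by Lemma \ref{lem:graph}(ii), the character of $V_m$ is $\prod_b\chi_D(x_b)$.

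By Weyl's character formula, the multiplicity of $L(\lambda)$ is the coefficient of $x_1^{\ell_1}\cdots x_n^{\ell_n}$ in $\delta\prod_b\chi_D(x_b)$, where $\ell_a=\lambda_a+m/2-a$ and $\delta$ is the Weyl denominator
\[
\delta=\prod_{b=1}^ne(x_b)\prod_{a<b}(x_a+x_a^{-1}-x_b-x_b^{-1}).
\]
Here $e(x)=1$ for even $m$, and $e(x)=x^{1/2}-x^{-1/2}$ for odd $m$. By Lemma \ref{lem:chi}(i), $\chi_{D+2j}/\chi_D$ is a monic polynomial of degree $j$ in $x+x^{-1}$. The Vandermonde formula therefore gives
\[
\delta\prod_{b=1}^n\chi_D(x_b)=\det\bigl(e(x_b)\chi_{D+2n-2a}(x_b)\bigr)_{a,b=1}^n.
\]
The required coefficient is zero unless $\lambda\in(D/2+\mathbb Z)^n$. In that case it is $\det(\kappa_{D+2n-2a}(\ell_b))$ for even $m$, and by Lemma \ref{lem:chi}(ii) it is $\det(\kappa'_{D+2n-2a}(\ell_b))$ for odd $m$.

In both cases the $(a,b)$-entry is a factor depending only on $a$, times a factor depending only on $b$, times
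\[
\frac1{[N-a+1-\ell_b]!\,[N-a+1+\ell_b]!}=\frac{\prod_{c=0}^{a-2}\bigl([N-c]^2-[\ell_b]^2\bigr)}{[N-\ell_b]!\,[N+\ell_b]!}.
\]
If $|\lambda_1|>D/2$, then $|\ell_1|>N$ and the first column vanishes. Otherwise $\lambda\in\Omega_m$. The numerator on the right is a monic polynomial of degree $a-1$ in $-[\ell_b]^2$. So the determinant of the numerators is $\prod_{a<b}([\ell_a]^2-[\ell_b]^2)$. Restoring the row and column factors and using \eqref{eq:sq}, we obtain $\mult(\lambda)$. No factor of $\mult(\lambda)$ is zero, because $q$ is admissible.
\end{proof}

\begin{corollary}\label{cor:hw}
Assume that $\Gamma$ is not a cycle. Then $\Lambda_n\cong L(D/2,\ldots,D/2)$, and no other submodule of $V^{\otimes n}$ is isomorphic to $\Lambda_n$. Moreover
\[
\dim\Lambda_n=\prod_{0\le a<b\le n-1}\frac{D+a+b}{a+b}.
\]
\end{corollary}
\begin{proof}
The module $L(D/2,\ldots,D/2)$ occurs by Theorem \ref{thm:dec}. The space of weight $(D/2,\ldots,D/2)$ in $V^{\otimes n}$ is $\mathbb C\one^{\otimes n}$. So any copy of this module contains $\one^{\otimes n}$ and equals $\Lambda_n$. Now apply Weyl's dimension formula.
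\end{proof}

\begin{remark}
The space $\Lambda$ of \cite{T} contains $\one^{\otimes3}$, is $\cA_6$-invariant, and has dimension $\binom{D+3}3$. Hence $\Lambda=\Lambda_3$. Up to the signs of the even-numbered generators, \cite[Theorem~10.17]{T} is the case $n=3$ of Lemma \ref{lem:rel} and \eqref{eq:nest}, and \cite[Theorem~10.19]{T} is its conjugate by $K^3$. The case $m=3$ of Theorem \ref{thm:dec} recovers the multiplicities in \cite{C2}.
\end{remark}

\section{The quantum automorphism group}

In this section $\Gamma$ is again any graph from Assumption \ref{ass}. Define $\iota:\mathbb C\to V$ by $1\mapsto\one$, and $\Delta:V\to V\otimes V$ by $x\mapsto x\otimes x$ for $x\in X$. A dagger denotes the adjoint.

\begin{definition}
A linear map $V^{\otimes a}\to V^{\otimes b}$ is \emph{planar} if it is a linear combination of compositions of maps $I^{\otimes c}\otimes f\otimes I^{\otimes d}$, where $f\in\{A,\iota,\iota^\dagger,\Delta,\Delta^\dagger\}$. Let $\Pl(a,b)$ be the space of these maps. We regard $\Pl(0,n)$ as a subspace of $V^{\otimes n}$.
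\end{definition}

\noindent Let $\Qut$ be the quantum automorphism group of $\Gamma$ in the sense of Banica \cite{Ban}. We use two facts from \cite{MR}. First, $\Pl(a,b)$ is the space of $\Qut$-intertwiners $V^{\otimes a}\to V^{\otimes b}$. Second, this space is spanned by the matrices that count homomorphisms from planar bi-labeled graphs to $\Gamma$, which explains the name.

\begin{theorem}\label{thm:planar}
For $n\ge1$ we have $\Pl(0,n)=\Lambda_n$ and $\Pl(n,n)=\cA_{2n}$. Thus $\Lambda_n$ is the space of $\Qut$-fixed vectors in $V^{\otimes n}$, and $\Uq{2n}$ maps onto ${\rm End}_{\Qut}(V^{\otimes n})$.
\end{theorem}
\begin{proof}
Each $A_i$ is a polynomial in $A$. The map $(\Delta^\dagger\otimes I)(I\otimes A_i\otimes I)(I\otimes\Delta)$ projects $V\otimes V$ onto the span of the tensors $x\otimes y$ with $\partial(x,y)=i$. So $G_1,\ldots,G_{2n-1}$ are planar. Hence $\cA_{2n}\subseteq\Pl(n,n)$ and $\Lambda_n\subseteq\Pl(0,n)$.

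To prove $\Pl(0,n)\subseteq\Lambda_n$, we show that the family $\Lambda_0,\Lambda_1,\ldots$ is closed under the generating maps. This is clear for $f=A$. Let $\iota_c:V^{\otimes(n-1)}\to V^{\otimes n}$ insert $\one$ in position $c$, and let $\Delta_c:V^{\otimes(n-1)}\to V^{\otimes n}$ apply $\Delta$ to the $c$th factor. By Lemma \ref{lem:layers},
\[
\iota_n\iota_n^\dagger\Lambda_n=E_0^{(n)}\Lambda_n=\iota_n\Lambda_{n-1}.
\]
So $\iota_n\Lambda_{n-1}\subseteq\Lambda_n$, and $\iota_n^\dagger\Lambda_n=\Lambda_{n-1}$ because $\iota_n$ is injective. For $1\le c<n$ we have
\[
\Delta_c=P_{2c,0}\,\iota_{c+1},\qquad\qquad\iota_c=|X|\,P_{2c-1,0}\,\Delta_c.
\]
Therefore each $\iota_c$ and each $\Delta_c$ lies in $\cA_{2n}\iota_n$, and its adjoint lies in $\iota_n^\dagger\cA_{2n}$. This proves closure, so $\Pl(0,n)=\Lambda_n$.

Next consider the planar vector
\[
\omega=\sum_{x_1,\ldots,x_n\in X}x_1\otimes\cdots\otimes x_n\otimes x_n\otimes\cdots\otimes x_1.
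\]
The map $Y\mapsto\widehat Y=(Y\otimes I^{\otimes n})\omega$ is injective on ${\rm End}(V^{\otimes n})$, and sends $\Pl(n,n)$ into $\Pl(0,2n)=\Lambda_{2n}$. Let $U$ be the image of $\cA_{2n}$. It suffices to show that $U=\Lambda_{2n}$. By Theorem \ref{thm:irr}, this holds if $U$ is invariant under the maps $G_1,\ldots,G_{4n-1}$ of $V^{\otimes2n}$.

For $1\le a\le2n-1$ we have $G_{4n-a}\omega=G_a\omega$, and so
\[
G_a\widehat Y=\widehat{G_aY},\qquad\qquad G_{4n-a}\widehat Y=\widehat{YG_a}.
\]
Only $G_{2n}$ remains. It commutes with $G_a$ and $G_{4n-a}$ for $1\le a\le2n-2$, and it acts on $A_i^{(n)}\omega$ as $\theta_i$. So it acts as $\theta_i$ on the image of $\cA_{2n-1}A_i^{(n)}\cA_{2n-1}$. These images span $U$ by Proposition \ref{prop:fact}.
\end{proof}

\begin{corollary}\label{cor:SW}
Assume that $\Gamma$ is not a cycle. Then $V^{\otimes n}\cong\bigoplus_{\lambda\in\Omega_{2n}}L(\lambda)\otimes Q_\lambda$, where the $Q_\lambda$ are mutually inequivalent irreducible representations of $\Qut$ and $\dim Q_\lambda=\mult(\lambda)$.
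\end{corollary}
\begin{proof}
The representation $V^{\otimes n}$ of $\Qut$ is completely reducible. Apply the double centralizer theorem together with Theorems \ref{thm:dec} and \ref{thm:planar}.
\end{proof}

\noindent We can now say what becomes of the $S_3$-symmetry for larger $n$.

\begin{corollary}
The space $\Lambda_n$ is invariant under cyclic rotation and reversal of the tensor factors. If $\Gamma$ is not a cycle and $n\ge4$, then $\Lambda_n$ is not $S_n$-invariant.
\end{corollary}
\begin{proof}
Rotation and reversal fix $\one^{\otimes n}$ and permute $G_1,\ldots,G_{2n}$. So the first claim follows from Theorem \ref{thm:cyc}. Suppose that $\Lambda_n$ is $S_n$-invariant for some $n\ge4$. Since $\iota_n^\dagger\Lambda_n=\Lambda_{n-1}$, the space $\Lambda_4$ is $S_4$-invariant. It then contains $\sum_{x,y}y\otimes x\otimes y\otimes x$, so the flip of $V\otimes V$ is planar by the proof of Theorem \ref{thm:planar}. This says that the matrix coefficients of $\Qut$ commute, so $\Qut$ is the finite group ${\rm Aut}(\Gamma)$. But $|\Omega_{2n}|$ is unbounded as $n$ grows, contradicting Corollary \ref{cor:SW}.
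\end{proof}

\section{Some $q$-Racah polynomials}

No graph is needed in Sections 8 and 9. Let $D\ge1$ be an integer, let $q\ne0$ not be a root of unity, and let $\eta\ne0$ be arbitrary. Put $\theta_i=\eta[D/2-i]$ for $i\in\mathbb Z$. The scalar $H$ of \cite{T} is related to $\eta$ by $\eta=H\sqrt{-1}\,(q^2-q^{-2})$.

Let $\cP$ be the set of \emph{profiles}, that is, $4$-tuples $p=(r,s,t,u)$ of nonnegative integers with sum $D$. For $p\in\cP$ we always write
\[
p_1=h=t+u,\qquad\quad p_2=i=u+s,\qquad\quad p_3=j=s+t.
\]
Primed letters refer to a second profile $p'$. Put $o_i=(D-i,i,0,0)$ for $0\le i\le D$.

\begin{definition}
For $a=1,2,3$ split the four coordinates into the pairs $rs\,|\,tu$, $rt\,|\,su$, $ru\,|\,st$, respectively. Suppose that $p'\in\cP$ arises from $p$ by subtracting $1$ from a coordinate with value $v$, and adding $1$ to its partner with value $w$. Then put
\[
C_a(p,p')=\frac{\eta\,[v]\,\{D-2w\}\,\{D-2p_a\}}{\{D-2h\}\{D-2i\}\{D-2j\}}.
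\]
Put $C_a(p,p')=0$ in all other cases. For $f:\cP\to\mathbb C$ define $(\cD_af)(p)=\sum_{p'}C_a(p,p')f(p')$. Finally put
\[
\nu(p)=\frac{\{D-2h\}\{D-2i\}\{D-2j\}}{\{D\}^3}\,\frac{g(r)g(s)g(t)g(u)}{g(D)},\qquad g(v)=\prod_{b=0}^{v-1}\frac{\{D-2b\}}{[b+1]}.
\]
\end{definition}

\noindent The $C_a(p,p')$ are the coefficients tabulated in \cite[Proposition~8.19]{T}. We have $\nu(o_0)=1$. A move of type $a$ does not change $p_a$, and $g(v+1)[v+1]=g(v)\{D-2v\}$. Consequently
\begin{equation}
\nu(p)C_a(p,p')=\nu(p')C_a(p',p). \label{eq:bal}
\end{equation}

\noindent Below, $\rho$ is an integer with $0\le\rho\le D/2$, and we write $d=D-2\rho$ and $I_\rho=\{\rho,\rho+1,\ldots,D-\rho\}$. For $a\in I_\rho$ put $k_\rho(a)=\kappa_d(D/2-a)$. For $f:I_\rho\to\mathbb C$ define
\[
(T_\rho f)(a)=\eta\,\frac{[a-\rho]f(a-1)+[D-\rho-a]f(a+1)}{\{D-2a\}}.
\]

\begin{definition}
For $a,b\in I_\rho$ define
\[
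R_\rho(a,b)={}_4\phi_3\!\left(\begin{matrix}q^{2\rho-2a},\ -q^{2a+2\rho-2D},\ q^{2\rho-2b},\ -q^{2b+2\rho-2D}\\ q^{-2d},\ \sqrt{-1}\,q^{1-d},\ -\sqrt{-1}\,q^{1-d}\end{matrix};\,q^2,\,q^2\right),
\]
where the series stops at the term with index $\min(a,b)-\rho$. Put $R_\rho(a,b)=0$ if $a$ or $b$ is not in $I_\rho$.
\end{definition}

\noindent Clearly $R_\rho(a,b)=R_\rho(b,a)$ and $R_\rho(\rho,b)=1$ for $a,b\in I_\rho$.

\begin{lemma}\label{lem:R}
The eigenvalues of $T_\rho$ are the $\theta_b$ with $b\in I_\rho$. The $\theta_b$-eigenspace is spanned by $R_\rho(\,\cdot\,,b)$. Moreover
\begin{equation}
\sum_{b\in I_\rho}k_\rho(b)R_\rho(a,b)^2=\frac{Z_d}{k_\rho(a)}\qquad\quad(a\in I_\rho). \label{eq:orth}
\end{equation}
\end{lemma}
\begin{proof}
The function $R_\rho(a,b)$ is the $q$-Racah polynomial of degree $a-\rho$ at the point $b-\rho$, with base $q^2$ and parameters $(\sqrt{-1}\,q^{-d-1},\sqrt{-1}\,q^{-d-1},q^{-2d-2},-1)$. Writing $f=R_\rho(\,\cdot\,,b)$, the recurrence \cite[(14.2.3)]{KLS} becomes
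\[
\bigl([D/2-b]-[d/2]\bigr)f(a)=\frac{[D-\rho-a]\bigl(f(a+1)-f(a)\bigr)+[a-\rho]\bigl(f(a-1)-f(a)\bigr)}{\{D-2a\}}.
\]
By \eqref{eq:sq}, $[D-\rho-a]+[a-\rho]=[d/2]\{D-2a\}$. Hence $T_\rho f=\theta_bf$. This accounts for $d+1$ distinct eigenvalues.

Let $R$ be the symmetric invertible matrix $(R_\rho(a,b))$, and let $k={\rm diag}(k_\rho(a))$. The matrix $kT_\rho$ is symmetric, so $\Sigma=RkR$ is diagonal. Also $R\Sigma^{-1}R=k^{-1}$. Let $e$ be the unit vector at $\rho$, so that $Re$ is the all-ones vector. Then $RkRe=Z_de$ and $R\Sigma^{-1}Re=e$. Therefore $kRe=Z_d\Sigma^{-1}Re$, which is \eqref{eq:orth}.
\end{proof}

\noindent We turn to a second family of polynomials, which will reduce $\cD_2$ and $\cD_3$ to $T_\rho$.

\begin{definition}
For $c\ge0$ put $\psi_c(p)=\prod_{b=0}^{c-1}[s-b]\{D-2r-2b\}$. Define
\[
\varphi_\rho(p)=\sum_{c=0}^\rho\gamma_c\,\psi_c(p)\prod_{b=c}^{\rho-1}[i-b][j-b],
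\qquad\quad
\gamma_c=(-1)^c\prod_{b=0}^{c-1}\frac{[\rho-b][D+1-\rho-b]}{[b+1]\{D-2b\}}.
\]
\end{definition}

\noindent For $i,j\ge\rho$ this is a multiple of a $q$-Racah polynomial with base $q^4$:
\[
\varphi_\rho(p)=\prod_{b=0}^{\rho-1}[i-b][j-b]\cdot{}_4\phi_3\!\left(\begin{matrix}q^{-4\rho},\ q^{4\rho-4D-4},\ q^{-4s},\ -q^{4r-2D}\\ -q^{-2D},\ q^{-4i},\ q^{-4j}\end{matrix};\,q^4,\,q^4\right).
\]
We have $\cD_2=\eta\{D-2j\}^{-1}(S^-+S^+)$, where
\begin{align*}
(S^-f)(p)&=\frac{[t]\{D-2r\}f(r+1,s,t-1,u)+[s]\{D-2u\}f(r,s-1,t,u+1)}{\{D-2h\}},\\
(S^+f)(p)&=\frac{[r]\{D-2t\}f(r-1,s,t+1,u)+[u]\{D-2s\}f(r,s+1,t,u-1)}{\{D-2h\}}.
\end{align*}
The profiles that occur in $(S^\pm f)(p)$ have the same $i$ as $p$, and have $j\pm1$ in place of $j$. A term whose argument lies outside $\cP$ has coefficient zero.

\begin{lemma}\label{lem:psi}
For $c\ge0$, with $\psi_{-1}=0$,
\[
S^-\psi_c=[j-c]\psi_c,\qquad\quad S^+\psi_c=[D-j-c]\psi_c+[c][i-c+1]\{D-2c+2\}\psi_{c-1}.
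\]
\end{lemma}
\begin{proof}
Put $y=D-2h$. Then
\[
D-2r=2s-y,\quad D-2s=2r-y,\quad D-2t=2u+y,\quad D-2u=2t+y.
\]
From the definition of $\psi_c$ and \eqref{eq:add},
\[
\{y\}S^-\psi_c=\bigl([t]\{2s-2c-y\}+[s-c]\{2t+y\}\bigr)\psi_c=\{y\}[j-c]\psi_c.
\]
The second formula for $c=0$ is \eqref{eq:add} with $(a,b)=(u,r)$. For $c\ge1$ put $e=s-c+1$. Each term of the second formula is a multiple of $\psi_{c-1}$, and comparing cofactors leads to
\begin{align*}
&[r][e]\{2u+y\}\{2e+2c-y\}+[u][e+c]\{2r-y\}\{2e-y\}\\
&\qquad=\{y\}\bigl([r+u-c][e]\{2e-y\}+[c][u+e]\{2r+2e-y\}\bigr).
\end{align*}
We prove this for arbitrary integers $r,u,e,c,y$. It is evident for $e=0$. Let $e\ne0$. Both sides are linear combinations of $q^{2c}$ and $q^{-2c}$, so it suffices to check $c=0$ and $c=-e$. The case $c=0$ is again \eqref{eq:add} with $(a,b)=(u,r)$. The case $c=-e$ reduces to
\[
[r+u+e]\{2e-y\}-[u+e]\{2r+2e-y\}=[r]\{2u+y\}.
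\]
This is \eqref{eq:add} with $(a,b,y)$ replaced by $(r+u+e,\,-u-e,\,-2u-y)$.
\end{proof}

\begin{lemma}\label{lem:phi}
We have $S^-\varphi_\rho=[j-\rho]\varphi_\rho$ and $S^+\varphi_\rho=[D-\rho-j]\varphi_\rho$. Moreover $\varphi_\rho(p)=0$ unless $i,j\in I_\rho$.
\end{lemma}
\begin{proof}
The first equation follows from Lemma \ref{lem:psi} and
\[
[j-c]\prod_{b=c}^{\rho-1}[j-1-b]=[j-\rho]\prod_{b=c}^{\rho-1}[j-b].
\]
Expand $S^+\varphi_\rho$ by Lemma \ref{lem:psi}. The coefficient of $\psi_\rho$ is $\gamma_\rho[D-\rho-j]$. For $c<\rho$ the coefficient of $\psi_c$ is $\prod_{b=c}^{\rho-1}[i-b]\prod_{b=c}^{\rho-2}[j-b]$ times
\begin{align*}
&\gamma_c[D-j-c][j+1-c]+\gamma_{c+1}[c+1]\{D-2c\}\\
&\qquad=\gamma_c\bigl([D-j-c][j+1-c]-[\rho-c][D+1-\rho-c]\bigr)=\gamma_c[D-\rho-j][j+1-\rho].
\end{align*}
In the last step each product was written as a difference of squares by \eqref{eq:sq}. This proves the second equation.

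Every $S^-f$ vanishes where $j=0$. So the first equation and induction on $j$ give $\varphi_\rho=0$ for $j<\rho$. Every $S^+f$ vanishes where $j=D$. So the second equation and downward induction give $\varphi_\rho=0$ for $j>D-\rho$. The same holds for $i$, since $\varphi_\rho$ is symmetric in $t,u$.
\end{proof}

\begin{proposition}\label{prop:sep}
Every $f:\cP\to\mathbb C$ has a unique expansion $f(p)=\sum_\rho\varphi_\rho(p)f_\rho(i,j)$ with $f_\rho$ supported on $I_\rho\times I_\rho$. The map $\cD_2$ acts on $f_\rho$ as $T_\rho$ in the variable $j$, and $\cD_3$ acts on $f_\rho$ as $T_\rho$ in the variable $i$.
\end{proposition}
\begin{proof}
Fix $i,j$ and let $e=\min(i,j,D-i,D-j)$. Then $i,j\in I_\rho$ exactly when $\rho\le e$. There are $e+1$ profiles with these values of $i,j$, and they have distinct $h$. By \eqref{eq:sq}, $\eta[s-b]\{D-2r-2b\}=\theta_h-\theta_{i+j-2b}$. So $\varphi_\rho$ is a polynomial in $\theta_h$ of degree exactly $\rho$. Hence $\varphi_0,\ldots,\varphi_e$ form a basis for the functions on these $e+1$ profiles. The action of $\cD_2$ is given by Lemma \ref{lem:phi}. Interchanging $t,u$ gives the action of $\cD_3$.
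\end{proof}

\begin{lemma}\label{lem:diag}
For $i\in I_\rho$,
\[
\varphi_\rho(o_i)=(-1)^\rho\prod_{b=0}^{\rho-1}[i-b][D-i-b]=(-1)^\rho\,\frac{[D]!\,\{d\}}{[d]!\,\{D\}}\,\frac{k_\rho(i)}{k_0(i)}.
\]
\end{lemma}
\begin{proof}
The second equation is immediate from the definition of $\kappa_d$. For the first we start with $i=\rho$. By definition $\varphi_\rho(o_\rho)$ is $[\rho]!^2$ times the case $e=\rho$ of the left side of
\[
\sum_{c=0}^e(-1)^c\prod_{b=0}^{c-1}\frac{[D+1-\rho-b]\{d+2b\}}{[b+1]\{D-2b\}}
=(-1)^e\prod_{b=0}^{e-1}\frac{[D-\rho-b]\{d+2b+2\}}{[b+1]\{D-2b\}}.
\]
This identity holds by induction on $e$. The induction step is
\[
[e]\{D-2e+2\}+[D-\rho-e+1]\{d+2e\}=[D+1-\rho]\{d\},
\]
an instance of \eqref{eq:add}. At $e=\rho$ the braces on the right cancel, and we get the claim for $i=\rho$.

Now let $\rho\le i<D-\rho$. Evaluating $S^+\varphi_\rho$ at $o_i$ and $S^-\varphi_\rho$ at $o_{i+1}$ gives
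\begin{align*}
[D-i]\,\varphi_\rho(D-i-1,i,1,0)&=[D-\rho-i]\,\varphi_\rho(o_i),\\
[i+1]\,\varphi_\rho(D-i-1,i,0,1)&=[i+1-\rho]\,\varphi_\rho(o_{i+1}).
\end{align*}
The two values of $\varphi_\rho$ on the left are equal. The claim follows by induction on $i$.
\end{proof}

\begin{lemma}\label{lem:mass}
We have $\sum_{p\in\cP}\nu(p)=Z_D^2$.
\end{lemma}
\begin{proof}
Let $\nu(i,j)$ be the sum of $\nu(p)$ over the profiles with given $i,j$. Sum \eqref{eq:bal} for $a=2$ over the moves from $(i,j)$ to $(i,j+1)$, and use Lemma \ref{lem:psi} with $c=0$. This gives
\[
\nu(i,j)\frac{[D-j]}{\{D-2j\}}=\nu(i,j+1)\frac{[j+1]}{\{D-2j-2\}}.
\]
So $\nu(i,j)=\nu(i,0)k_0(j)$. Since $\nu(i,j)$ is symmetric and $\nu(0,0)=1$, we get $\nu(i,j)=k_0(i)k_0(j)$. Now sum over $i,j$.
\end{proof}

\section{The transition matrices}

Let $\mathbb V$ be the $\Uq6$-module $L(D/2,D/2,D/2)$. By \cite[Proposition~11.1]{T}, it carries maps $A^{(a)},A^{*(a)}$ $(a=1,2,3)$ and has two bases $\tilde B(p)$, $\tilde B^*(p)$ $(p\in\cP)$ such that
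\begin{equation}\label{eq:bases}
\begin{aligned}
A^{(a)}\tilde B(p)&=\sum_{p'}C_a(p,p')\tilde B(p'),&\qquad A^{*(a)}\tilde B(p)&=\theta_{p_a}\tilde B(p),\\
A^{*(a)}\tilde B^*(p)&=\sum_{p'}C_a(p,p')\tilde B^*(p'),&\qquad A^{(a)}\tilde B^*(p)&=\theta_{p_a}\tilde B^*(p).
\end{aligned}
\end{equation}
These are the bases of \cite[Problem~11.2]{T}. Either basis can be rescaled by a constant without affecting \eqref{eq:bases}, so the answer must contain one free scalar.

\begin{definition}
For $p,p'\in\cP$ define
\[
F(p,p')=\sum_{\rho=0}^{\lfloor D/2\rfloor}\xi_\rho\;\varphi_\rho(p)\,\varphi_\rho(p')\,R_\rho(j,i')\,R_\rho(i,j'),
\]
where
\[
\xi_\rho=\frac{[D-2\rho]!\,[D-2\rho+1]!}{[\rho]!\,[D]!\,[D-\rho+1]!}\prod_{b=0}^{\rho-1}\{D-2b\}^2.
\]
\end{definition}

\noindent Observe that $F(p,p')=F(p',p)$, and that $F(o_0,p')=1$ by Lemma \ref{lem:phi}.

\begin{theorem}\label{thm:trans}
For any two bases that satisfy \eqref{eq:bases}, there is a scalar $\zeta\ne0$ such that
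\[
\tilde B^*(p')=\zeta\sum_{p\in\cP}\nu(p)F(p,p')\tilde B(p),\qquad\quad
\tilde B(p)=\frac1{\zeta Z_D^2}\sum_{p'\in\cP}\nu(p')F(p,p')\tilde B^*(p').
\]
For the bases of $\Lambda$ constructed from a graph in \cite[Section~8]{T}, both constants equal $|X|^{-1}$.
\end{theorem}
\begin{proof}
Define $f$ by $\tilde B^*(p')=\sum_p\nu(p)f(p,p')\tilde B(p)$, and put $\zeta=f(o_0,o_0)$. Apply $A^{(a)}$ and $A^{*(a)}$ to this equation. By \eqref{eq:bal} and \eqref{eq:bases},
\begin{equation}
\cD_af=\theta_{p'_a}f,\qquad\quad\cD'_af=\theta_{p_a}f\qquad\quad(a=1,2,3), \label{eq:six}
\end{equation}
where $\cD_a$ acts on the variable $p$, and $\cD'_a$ is the same map acting on $p'$.

We first use $a=2,3$. By Proposition \ref{prop:sep} there is a unique expansion
\[
f(p,p')=\sum_{\rho,\sigma}\varphi_\rho(p)\varphi_\sigma(p')f_{\rho\sigma}(i,j,i',j')
\]
with $f_{\rho\sigma}$ supported on $I_\rho^2\times I_\sigma^2$. By \eqref{eq:six}, $f_{\rho\sigma}$ lies in the $\theta_{i'}$-eigenspace of $T_\rho$ as a function of $j$, and in the $\theta_j$-eigenspace of $T_\sigma$ as a function of $i'$. The same holds with $(i,j')$ in place of $(j,i')$.

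Suppose that $\sigma<\rho$. Then $\theta_\sigma$ is not an eigenvalue of $T_\rho$, so $f_{\rho\sigma}$ vanishes at $i'=\sigma$. By Lemma \ref{lem:R}, an eigenfunction of $T_\sigma$ that vanishes at $\sigma$ is zero. Hence $f_{\rho\sigma}=0$. The case $\rho<\sigma$ is symmetric. For $\sigma=\rho$, Lemma \ref{lem:R} gives
\[
f_{\rho\rho}(i,j,i',j')=f_{\rho\rho}(i,\rho,i',j')R_\rho(j,i')=f_{\rho\rho}(i,\rho,\rho,j')R_\rho(j,i').
\]
Treating $(i,j')$ in the same way, we find scalars $\alpha_\rho$ such that
\begin{equation}
f(p,p')=\sum_\rho\alpha_\rho\,\varphi_\rho(p)\varphi_\rho(p')R_\rho(j,i')R_\rho(i,j'). \label{eq:shape}
\end{equation}

We now use $a=1$ to compute the $\alpha_\rho$. The map $\cD_1$ acts on the values at $o_0,\ldots,o_D$ as $T_0$, and each $o_i$ has $h=0$. So by \eqref{eq:six}, $f(o_i,o_{i'})$ lies in the $\theta_0$-eigenspace of $T_0$ in each variable. Therefore $f(o_i,o_{i'})=\zeta$ for all $i,i'$. Fix $i\le D/2$, put $p=o_i$ and $p'=o_{i'}$ in \eqref{eq:shape}, multiply by $k_0(i)k_0(i')$, and sum over $i'$. By Lemma \ref{lem:diag} and \eqref{eq:orth},
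\[
\zeta Z_D\,k_0(i)=\sum_{\rho=0}^i\alpha_\rho\left(\frac{[D]!\,\{d\}}{[d]!\,\{D\}}\right)^2Z_d,\qquad\quad d=D-2\rho.
\]
Subtract consecutive equations. With $k_0(-1)=0$, Lemma \ref{lem:chi} gives
\[
k_0(\rho)-k_0(\rho-1)=\frac{[d+1]\,[D]!}{[\rho]!\,[D-\rho+1]!},\qquad\quad\frac{Z_D}{Z_d}=\prod_{b=1}^\rho\{D-2b\}^2.
\]
It follows that $\alpha_\rho=\zeta\xi_\rho$. Thus $f=\zeta F$, and $\zeta\ne0$ because $f\ne0$.

The conditions \eqref{eq:bases} are symmetric in the two bases. So the second formula holds with some constant $\zeta'$. Take $p=o_0$ in it, substitute the first formula, and compare coefficients of $\tilde B(o_0)$. By Lemma \ref{lem:mass} this yields $1=\zeta\zeta'Z_D^2$.

In the graph case $Z_D=|X|$. By \cite[Section~8]{T} we have $\tilde B(o_0)=|X|^{-1}\sum_xx\otimes x\otimes x$ and $\tilde B^*(o_0)=|X|^{-2}\one^{\otimes3}$, and no other $\tilde B(p)$ involves $x\otimes x\otimes x$. Hence $\zeta=|X|^{-1}$.
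\end{proof}

\section{Comments}

Among $Q$-polynomial graphs, the hypothesis on $\Gamma$ in Theorem \ref{thm:dec} cannot be weakened, even for $m=3$. To see this, let $\Gamma$ be any $Q$-polynomial distance-regular graph with $D\ge3$, and let $q$ be admissible. Suppose that nonzero multiples $B_1,B_2$ of $A,A^*(z)$ satisfy the relations of $\Uq3$, and have eigenvalues of the form $\sqrt{-1}\,[a]$. If $P$ projects onto the $\sqrt{-1}\,[a]$-eigenspace of $B_1$, then \eqref{eq:serre} gives
\[
0=\bigl(1+(\beta-2)[a]^2\bigr)PB_2P=\frac{\{2a+1\}\{2a-1\}}{\{1\}^2}\,PB_2P.
\]
So $E_iA^*(z)E_i=0$ for all $i$, and likewise $E_i^*(z)AE_i^*(z)=0$. Thus $\Gamma$ is bipartite and dual bipartite, hence 2-homogeneous.
\medskip

\noindent By Nomura's classification \cite{Nom}, a graph from Assumption \ref{ass} that is neither a hypercube nor a cycle has $D\le5$. Our proofs do not use this, and Theorem \ref{thm:trans} holds for every $D$. For cycles, Theorems \ref{thm:irr}, \ref{thm:cyc}, \ref{thm:planar} apply, but $q$ is a root of unity and we make no claim about highest weights.
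\medskip

\noindent Theorem \ref{thm:dec} describes $V^{\otimes n}$ under $G_1,\ldots,G_{2n-1}$, while Theorem \ref{thm:cyc} describes the last map $G_{2n}$ only on $\Lambda_n$. We have not settled the following.

\begin{problem}
For $n\ge3$, decompose $V^{\otimes n}$ under the algebra generated by all of $G_1,\ldots,G_{2n}$.
\end{problem}

\end{document}
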